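# A short proof of weak–BV stability for the inflow and outflow problems of isentropic gas dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kang, Meng, Oh and Vasseur proved that small BV solutions of the subsonic inflow and outflow problems for the isentropic Euler system are unique, and Hölder stable in $L^2$, among bounded entropy solutions with strong traces. We give a short proof of the full theorem. The dissipation estimate at a shock follows from an exact identity. Shifted front tracking is replaced by one extremal choice in a compact finite-dimensional set. Apart from textbook facts, the only input is the classical $L^1$-Lipschitz semigroup. Our stability constant is independent of the time and of the length of the interval.

## 1. The theorem

### 1.1. Setting

We consider $U_t+F(U)_x=0$ for $t,x>0$, where
$$U=(\rho,\rho u),\qquad F(U)=(\rho u,\ \rho u^2+p),\qquad p=\rho^\gamma,\quad\gamma>1 .$$
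The characteristic speeds are $\lambda_{1,2}=u\mp\sqrt{p'(\rho)}$. A state is *subsonic* if $\lambda_1<0<\lambda_2$. The entropy pair is $\eta=\frac12\rho u^2+\frac p{\gamma-1}$, $q=u(\eta+p)$.

Fix $B>0$. Let $\mathcal K$ be the compact convex set consisting of the vacuum $(0,0)$ and the states with $|u|+\frac2{\gamma-1}\sqrt{p'(\rho)}\le B$. Fix a subsonic $U_b\in\operatorname{int}\mathcal K$ with $u_b>0$ (*inflow*) or $u_b<0$ (*outflow*), and put
$$b(U)=\rho u-\rho_bu_b\quad\text{(inflow)},\qquad b(U)=u-u_b\quad\text{(outflow)}.$$

A *boundary layer* is a solution on $x\ge0$, with $\rho>0$, of
$$(\rho u)'=0,\qquad(\rho u^2+p)'=u''$$
that has a limit $\underline U$ at infinity and satisfies $U(0)=U_b$ (inflow) or $u(0)=u_b$ (outflow). As in [AMS, KMOV], the *boundary set* $\mathcal B$ consists of these limits $\underline U$ and the right states of zero-speed entropy shocks with left state $\underline U$.

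Let $\mathcal S$ be the class of measurable $U:(0,\infty)^2\to\mathcal K$ with the following properties.

1. $U_t+F(U)_x=0$ and $\eta(U)_t+q(U)_x\le0$ hold weakly, with initial data $U^0$ and $\eta(U^0)$.
2. For every Lipschitz curve $y(t)\ge0$ and a.e. $t$, the limit $U(t,y(t)+)$ exists, and so does $U(t,y(t)-)$ if $y(t)>0$.
3. $U(t,0+)\in\mathcal B$ for a.e. $t$.

By dominated convergence, property 2 is equivalent to the Strong Trace Property of [KMOV]. It holds whenever the functions $U(t,\cdot)$ have bounded variation. It also allows test functions that do not vanish at $x=0$, with the usual boundary term. We always use the representative $U(t)$ that is weakly-$*$ continuous in time.

The relative entropy and its flux are
$$\eta(U|W)=\eta(U)-\eta(W)-\nabla\eta(W)\cdot(U-W),$$
$$q(U;W)=q(U)-q(W)-\nabla\eta(W)\cdot(F(U)-F(W)).$$
Fix an open set $\mathcal O\ni U_b$ with $\overline{\mathcal O}\subset\operatorname{int}\mathcal K$. By Taylor's formula, strict convexity and compactness, there are $c,C,s>0$ such that
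$$c|U-W|^2\le\eta(U|W)\le C|U-W|^2,\qquad|q(U;W)|\le s\,\eta(U|W)\tag{1}$$
for $U\in\mathcal K$ and $W\in\overline{\mathcal O}$. Fix any such $s$. Letting $U\to W$ along an eigenvector of $DF(W)$ shows that $|\lambda_i(W)|\le s$.

**Theorem 1.** *There are $\varepsilon,C>0$ with the following property. Suppose that $\|V^0-U_b\|_{L^\infty}\le\varepsilon$ and $\operatorname{TV}(V^0)\le\varepsilon$. Then there is $V\in\mathcal S$ with initial datum $V^0$ such that*
$$\|V(t)-U_b\|_{L^\infty}+\operatorname{TV}(V(t))\le C\varepsilon\ \text{ for all }t,\qquad b(V(t,0+))=0\ \text{ for a.e. }t .$$
*The values of $V$ are subsonic, and their velocity has the sign of $u_b$. For all $U\in\mathcal S$, $\tau\ge0$ and $R>0$,*
$$\|U(\tau)-V(\tau)\|_{L^2(0,R)}^2\le C\big(e_0^2+\sqrt\tau\,e_0\big),\qquad e_0=\|U^0-V^0\|_{L^2(0,R+s\tau)}.\tag{2}$$
*In particular, $V$ is the only element of $\mathcal S$ with datum $V^0$, and hence the only small BV solution.*

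For $\tau\le T$ we have $e_0\le\operatorname{diam}(\mathcal K)\sqrt{R+sT}$. So (2) gives
$$\|U(\tau)-V(\tau)\|_{L^2(0,R)}\le C_{R,T}\,\|U^0-V^0\|_{L^2(0,R+s\tau)}^{1/2}.$$
The set $\mathcal K$ is the closure of the state space of [KMOV], and the speed $s$ used there satisfies (1). Thus Theorem 1 contains [KMOV, Theorem 1.1].

### 1.2. Previous results and what is new

The relative entropy method is due to Dafermos [Da] and DiPerna [Di]. Leger and Vasseur [LV] and Kang and Vasseur [KV1] developed it for shocks of systems, using shifts and weights. Golding, Krupa and Vasseur [GKV] obtained sharp weights for small shocks. On the whole line, Chen, Krupa and Vasseur [CKV] proved weak–BV uniqueness, and Chen, Faile and Krupa [CFK] proved the Hölder estimate; see also [ChFK].

The half-line theorem is due to Kang, Meng, Oh and Vasseur [KMOV], and to our knowledge theirs is the only previous proof. Meng and Vasseur [MV] treat the related inviscid limit. All these weak–BV results run a front tracking algorithm with shifted shocks.

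We keep the strategy of [CFK]: compare $U$ and $V$ with a step function whose shocks are shifted, and control the shifts by the entropy dissipation. Besides the uniform constant in (2), the following four simplifications are new.

1. **The shock estimate is proved directly.** The proof in [KMOV] quotes [CFK, Proposition 3.1], a delicate result for general systems that refines [GKV]. For the Euler system we derive the estimate from the identity (6); see Lemma 4.
2. **No algorithm is run.** We take a comparison function that satisfies the desired inequality at the latest possible time and, subject to that, minimizes a Glimm functional. It then suffices to move its fronts for an arbitrarily short time. We need no bound on the number of interactions, no multiple-wave estimates, no interpolated wave curves and no weighted path metric.
3. **The boundary condition for $V$ follows from the stability estimate.** One paragraph in Section 6 replaces the wave-labelling argument of [KMOV, Section 5].
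4. **The outflow boundary inequality is one integration by parts** along the boundary layer. This replaces the analysis of four regions and their subcases in [KMOV, Section 3.2].

Like [KMOV], we rely on the $L^1$ theory of Amadori and Colombo [AC], which concerns small BV solutions only. We use only its conclusions, stated as Theorem A below.

Several smaller ideas are borrowed. The shift construction follows [LV, GKV], the weight is a variant of those in [CKV, CFK], and Lemma 3 is essentially in [CKV]. The area formula in Lemma 4 is modelled on the scalar case [SV]. Using pressure as the variable and completing a square in the velocity parallels the viscous argument in [KV2]. The $L^1$ term in Section 5 is treated as in the error formula for Lipschitz semigroups [Br, Chapter 2].

**Conventions.** Constants $c,C>0$ depend only on $\gamma,B,U_b,\mathcal O$. "Near $U_b$" means in a sufficiently small subsonic neighbourhood of $U_b$ contained in $\mathcal O$. We write $\sigma^\pm=\max(\pm\sigma,0)$.

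## 2. Classical facts

Let $T_i(\sigma,W)$ be the right state of the Lax $i$-wave with left state $W$ and strength $\sigma=(-1)^i(p_{\rm right}-p_{\rm left})$. The wave is a shock if $\sigma<0$ and a rarefaction if $\sigma>0$. Along a rarefaction curve strengths add, and $u$ and $\lambda_i$ increase strictly. There is $C_0\ge1$ such that the following hold near $U_b$.

* **(W1)** Two states $W,W'$ are joined by a unique small 1-wave followed by a 2-wave. The strengths satisfy $|\sigma^{(1)}|+|\sigma^{(2)}|\le C|W-W'|$.
* **(W2)** Suppose $W,W'$ are also joined by two consecutive waves of strengths $\sigma',\sigma''$. Let $\hat\sigma^{(i)}$ be the sum of those of family $i$. Then $\sum_i|\sigma^{(i)}-\hat\sigma^{(i)}|\le C_0|\sigma'\sigma''|$.
* **(W3)** Each $W$ equals $T_2(\sigma,Z)$ for a unique nearby $Z$ with $b(Z)=0$, and $|\sigma|\le C|b(W)|$. In particular, $|\sigma|\le C_0|\sigma'|$ if $W=T_1(\sigma',Z')$ with $b(Z')=0$.

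The first two are the theorems of Lax and Glimm [Br, Chapters 5 and 7]. The third follows from the implicit function theorem, since $\nabla b\cdot(1,\lambda_2)>0$.

A *step function* has finitely many jumps and equals $U_b$ for large $x$. For a step function $w$ with values near $U_b$ and small $h>0$, let $\mathcal R_hw$ be the solution at time $h$ obtained by gluing the Riemann solutions (W1) at the jumps and (W3) at $x=0$.

**Theorem A** ([AC]; see [CG, Theorem 2.2 and Section 4], with constant boundary and boundary datum). *There are $\delta_0>0$, $L\ge1$ and a semigroup $S_t$ on a set $\mathcal D\subset U_b+L^1(0,\infty)$ containing every $w\in U_b+L^1$ with $\operatorname{TV}(w)\le\delta_0$, such that:*

* **(S1)** *$\|S_tw-S_{t'}w'\|_{L^1}\le L(\|w-w'\|_{L^1}+|t-t'|)$ for $w,w'\in\mathcal D$.*
* **(S2)** *$\|S_hw-\mathcal R_hw\|_{L^1}=o(h)$ as $h\downarrow0$, for step functions with $\operatorname{TV}(w)\le\delta_0$.*
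* **(S3)** *If $\operatorname{TV}(w)\le\delta_0$, then $S_tw$ is a weak entropy solution in $x>0$, and $\operatorname{TV}(S_tw)\le L\operatorname{TV}(w)$.*

These references also treat the boundary condition for $S_tw$. We do not use that part, and prove it in Section 6.

## 3. Three pointwise inequalities

Put $\Phi_\lambda(U;W)=q(U;W)-\lambda\eta(U|W)$. Let $v(z)=z^{-1/\gamma}$ be the specific volume at pressure $z$, so that $v'<0<v''$. Direct calculation gives
$$\eta(U|W)=\tfrac12\rho(u-u_W)^2+\int_{p_W}^p(\rho\,v(z)-1)\,dz,\tag{3}$$
$$\Phi_\lambda(U;W)=(u-\lambda)\,\eta(U|W)+(p-p_W)(u-u_W).\tag{4}$$

Call $(U_-,U_+,\lambda)\in\mathcal K^2\times\mathbb R$ *admissible* if the jumps from $U_-$ to $U_+$ satisfy $[F]=\lambda[U]$ and $[q]\le\lambda[\eta]$. In that case
$$\Phi_\lambda(U_+;W)\le\Phi_\lambda(U_-;W)\quad\text{for every non-vacuum }W.\tag{5}$$
The two traces of $U\in\mathcal S$ on a Lipschitz curve in $x>0$, together with the speed of the curve, are admissible for a.e. $t$. This follows by testing with cutoffs concentrating on the curve.

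### 3.1. The boundary

**Lemma 2.** *If $Z$ is subsonic and $b(Z)=0$, then $Z\in\mathcal B$, and $q(U;Z)\le0$ for all $U\in\mathcal B$.*

*Proof.* By (5) with $\lambda=0$, it suffices to prove the inequality for the limit $\underline U$ of a layer. The layer lies on a line $\rho u=j\neq0$. On this line $F=(j,G(u))$ with $G(u)=ju+(j/u)^\gamma$, and
$$\frac d{du}\,q(U;Z)=(\nabla\eta(U)-\nabla\eta(Z))\cdot\frac{dF}{du}=(u-u_Z)G'(u).$$
The layer solves $u'=G(u)-G(\underline u)$ with $u(0)=u_b$.

*Outflow.* Here $u_Z=u_b$, so $q(U(0);Z)=u_b\,\eta(U(0)|Z)\le0$ by (4). Integration by parts gives
$$q(\underline U;Z)-q(U(0);Z)=-\int_{u_b}^{\underline u}(G(u)-G(\underline u))\,du=-\int_0^\infty(u')^2\,dx\le0 .$$
The constant layer shows that $Z\in\mathcal B$.

*Inflow.* Here $j=\rho_bu_b$, so $Z$ lies on the same line. On $u>0$ the function $G$ is strictly convex, with $G'=j(1-p'(\rho)/u^2)$. Its minimum is at the sonic velocity $u_*>\max(u_b,u_Z)$. An equilibrium $\underline u>u_*$ would be repelling, so $\underline u\le u_*$. Therefore
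$$q(\underline U;Z)=\int_{u_Z}^{\underline u}(u-u_Z)G'(u)\,du\le0 .$$
For the equation $u'=G(u)-G(u_Z)$, the point $u_Z$ attracts all of $(0,u_*)$. Hence $Z\in\mathcal B$. ∎

*Remark.* The inequality can also be read off from the explicit description of the outflow set in [KMOV, Section 2.2]. If $u=u_b$, or at the vacuum, use (4). If $u\ge u_b$ and $\lambda_2(U)\le0$, then $u\le0$ and $p<p_Z$, so (4) applies again. Otherwise $U$ is the right state of a 2-shock of speed $\lambda\le0$ whose left state $U_*$ has velocity $u_b<\lambda$. Then $q(U;Z)\le\Phi_\lambda(U;Z)\le\Phi_\lambda(U_*;Z)=(u_b-\lambda)\eta(U_*|Z)\le0$.

### 3.2. Rarefactions

**Lemma 3.** *Let $W_l$ and $W_r=T_i(\sigma,W_l)$ be near $U_b$, with $\sigma>0$. If $(U_-,U_+,\lambda)$ is admissible and $\lambda=\lambda_i(W_l)$, then*
$$\Phi_\lambda(U_+;W_r)-\Phi_\lambda(U_-;W_l)\le C\sigma^2.$$

*Proof.* By (5) we may replace $U_+$ by $U:=U_-$. Let $W=T_i(z,W_l)$ for $0\le z\le\sigma$, and put $\ell=\frac d{dz}\nabla\eta(W)$. Since $\nabla^2\eta\,DF$ is symmetric, $\ell$ is a left eigenvector of $DF(W)$ for $\lambda_i(W)$. Thus
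$$\frac d{dz}\Phi_\lambda(U;W)=-\ell\cdot\big(F(U)-F(W)-DF(W)(U-W)\big)-(\lambda_i(W)-\lambda)\,\ell\cdot(U-W).$$
The first term is nonpositive, because $F_1$ is linear, $F_2$ is convex and $\ell_2=du_W/dz>0$. The second is $O(\sigma)$. Integrate in $z$. ∎

### 3.3. Shocks

For a non-vacuum state $U$ and a speed $\lambda$, put
$$j=\rho(u-\lambda),\qquad g(z)=z-p+j^2\big(v(z)-v(p)\big).$$
Insert (3) into (4) and complete the square. This gives the basic identity
$$\boxed{\ j\,\Phi_\lambda(U;W)=\tfrac12\big(j(u-u_W)+p-p_W\big)^2+\int_{p_W}^pg(z)\,dz.\ }\tag{6}$$
The Rankine–Hugoniot conditions say that $j$ and $ju+p=j\lambda+j^2v(p)+p$ agree on the two sides of a jump. So $g$ also agrees on the two sides.

Consider an admissible triple with $U_-\ne U_+$. Then $j\neq0$, since otherwise $p_-=p_+$ and $U_-=U_+$. Hence neither state is the vacuum, and $p_-\neq p_+$ are the two zeros of the strictly convex function $g$.

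Suppose that $j>0$. Then (5) and (6) with $W=U_-$ give $\int_{p_-}^{p_+}g\le0$, so $p_-<p_+$ and $g'(p_-)<0<g'(p_+)$. Since $g'(p_\pm)=1-(u_\pm-\lambda)^2/p'(\rho_\pm)$, the jump is a Lax 1-shock:
$$\lambda_1(U_+)<\lambda<\lambda_1(U_-).\tag{7}$$

**Lemma 4.** *There are $K,c>0$ and continuous functions $\Lambda_1<0<\Lambda_2$ on $\mathcal K$ with the following property. Let $W_l,W_r$ near $U_b$ be joined by an $i$-shock of speed $\lambda_0$. Put $\omega=|p_r-p_l|$, and let $a_l,a_r\ge1$ satisfy $a_l/a_r=e^{K(p_r-p_l)}$. If $(U_-,U_+,\lambda)$ is admissible and $\lambda$ lies in the closed interval with endpoints $\Lambda_i(U_\pm)$, then*
$$D:=a_r\Phi_\lambda(U_+;W_r)-a_l\Phi_\lambda(U_-;W_l)\le-c\,\omega(\lambda-\lambda_0)^2.\tag{8}$$

*Proof.* We treat $i=1$ and show that every sufficiently large $K$ works. The case $i=2$ then follows from the symmetry $(x,u)\mapsto(-x,-u)$, applied also to $U_b$.

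Normalize $a_r=1$ and write $a_l=1+k\omega$. The neighbourhood of $U_b$ is chosen after $K$, so we may assume $|p_l-p_b|+\omega\le K^{-2}$. Then $K\le k\le K+1$. Put
$$j_b=\rho_b\sqrt{p'(\rho_b)},\qquad(y_1,y_2)=K\big(p-p_b,\ j_b(u-u_b)\big),\qquad\mathcal N_r=\{U:\ |y_1|,|y_2|<r\}.$$
For large $K$, we have $\lambda_1<0$ and $p>p_b/2$ on $\mathcal N_3$. Let $j_0$ be the value of $j$ for the shock $(W_l,W_r,\lambda_0)$, so that $u_r-u_l=-\omega/j_0$.

**Step 1.** *Inequality (8) holds if $U_-\in\mathcal N_{2.6}$ and either the triple is a 1-shock, or $U_+=U_-$ and $\lambda=\lambda_1(U_-)$.*

The constants in this step do not depend on $K$. In the second case, $p_-=p_+$ is a double zero of $g$. In both cases $-j^{-2}$ is the divided difference of $v$ at $p_-,p_+$. Thus $j$ is a smooth positive function of $(p_-,p_+)\in[p_b/2,\max_{\mathcal K}p]^2$, and $j_0$ is its value at $(p_l,p_r)$. Set
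$$d_l=p_--p_l,\qquad d_r=p_+-p_r,\qquad d^2=d_l^2+d_r^2,\qquad\zeta=j/j_0-1 .$$
Then $\zeta^2\le Cd^2$. The interpolation remainder formula gives
$$g(z)=\tfrac12j^2v''(\tilde z)\,(z-p_-)(z-p_+)\tag{9}$$
for some $\tilde z$ in the convex hull of $z,p_-,p_+$.

Let $Y=j(u_--u_l)+p_--p_l$. The Rankine–Hugoniot conditions give $j(u_+-u_r)+p_+-p_r=Y+\omega\zeta$. Put $I=[p_-,p_+]$ and $I_0=[p_l,p_r]$. Since $g\le0$ exactly on $I$,
$$A:=\int_{I_0}g-\int_Ig=\int_{I\triangle I_0}|g| .$$
Identity (6) now yields
$$jD=\omega\Big(Y\zeta+\frac\omega2\zeta^2-\frac k2Y^2\Big)-A+k\omega\int_{p_-}^{p_l}g.\tag{10}$$

We first bound $A$ from below. By (9) and integration of a quadratic polynomial,
$$A\ge c\int_{I\triangle I_0}|(z-p_-)(z-p_+)|\,dz=c\Big(\frac\omega4(d_l+d_r)^2+\frac{\omega+2|I|}{12}(d_l-d_r)^2\Big)\ge\frac c6\,\omega d^2 .$$

Next we claim that the last term of (10) is at most $0.9A$. It is nonpositive if $p_l\le p_+$, so assume $p_l>p_+$. Then $g$ increases on $I_0$, so $A\ge\omega g(p_l)$. Also, $v''$ varies only by a factor $1+O(1/K)$ on $[p_-,p_l]$. Hence (9) gives
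$$g(z)\le\big(1+O(1/K)\big)\,g(p_l)\Big(\frac{z-p_-}{p_l-p_-}\Big)^2\qquad(p_-\le z\le p_l).$$
Since $k(p_l-p_-)\le2.6+O(1/K)$, for large $K$ we obtain
$$k\omega\int_{p_-}^{p_l}g\le\Big(\frac{2.6}3+O(1/K)\Big)\,\omega g(p_l)\le0.9A .$$

Finally, use $Y\zeta\le\frac k4Y^2+\frac1k\zeta^2$ in (10). For large $K$,
$$jD\le-\frac k4\omega Y^2+\frac CK\omega d^2-0.1A\le-c\,\omega(Y^2+d^2).$$
This proves (8), because
$$\lambda-\lambda_0=\frac{Y-d_l}j-\big(jv(p_-)-j_0v(p_l)\big)=O(|Y|+|d|).$$

**Step 2.** *Definition of $\Lambda_1$.*

Let $\Theta(U)=a_l\eta(U|W_l)-\eta(U|W_r)$. As $W_l,W_r\to U_b$, we have $k\to K$ and $j_0\to j_b$. So by (3), $\Theta/\omega$ converges uniformly on $\mathcal K$ to
$$\xi(U)=K\eta(U|U_b)+\frac\rho{\rho_b}-1-\frac{\rho(u-u_b)}{j_b}.$$
If $\xi(U)\le0$, then $|U-U_b|=O(1/K)$ by (1), and Taylor expansion gives
$$0\ge\frac{2Kj_b^2}{\rho_b}\,\xi(U)=(y_1+1)^2+(y_2-1)^2-2+O(1/K).$$
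Since $1+\sqrt2<2.5$, this forces $U\in\mathcal N_{2.5}$ when $K$ is large.

Fix such a $K$. Then $\xi>0$ on the compact set $\mathcal K\setminus\mathcal N_{2.5}$. Hence there are $c_*,C_*>0$ such that, for $W_l,W_r$ near $U_b$,
$$\Theta\ge c_*\omega\ \text{ on }\mathcal K\setminus\mathcal N_{2.5},\qquad|q(U;W_r)-a_lq(U;W_l)|\le C_*\omega\ \text{ on }\mathcal K.\tag{11}$$
Choose $M\ge\sup_{\mathcal K\setminus\{0\}}|\lambda_1|$ with $c_*M\ge C_*+1$. Choose a continuous $\chi:\mathcal K\to[0,1]$ equal to $1$ on $\mathcal N_{2.5}$ and to $0$ outside $\mathcal N_{2.6}$. Set
$$\Lambda_1=\chi\lambda_1-(1-\chi)M .$$
Then $-M\le\Lambda_1<0$, and $\Lambda_1\le\lambda_1$ away from the vacuum.

**Step 3.** *Proof of (8).*

Suppose that $U_-\ne U_+$. Since $\lambda\le\max\Lambda_1(U_\pm)<\max u_\pm$, we have $j>0$. So the jump is a 1-shock, and (7) gives $\lambda>\lambda_1(U_+)\ge\Lambda_1(U_+)\ge-M$. Consequently $\Lambda_1(U_-)\ge\lambda>-M$. Thus $U_-\in\mathcal N_{2.6}$, and Step 1 applies.

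Suppose that $U_-=U_+=U$. Then $\lambda=\Lambda_1(U)$ and
$$D=q(U;W_r)-a_lq(U;W_l)+\lambda\Theta(U).$$
If $U\notin\mathcal N_{2.6}$, then $\lambda=-M$, and $D\le-\omega$ by (11). If $U\in\mathcal N_{2.6}$, then $\lambda\le\lambda_1(U)$, with equality on $\mathcal N_{2.5}$. So Step 1 and (11) give
$$D\le-c\,\omega(\lambda_1(U)-\lambda_0)^2-c_*\omega(\lambda_1(U)-\lambda).$$
All these speeds lie in $[-M,M]$, so (8) follows in both cases. ∎

## 4. Comparison functions

A *configuration* $X$ consists of $N\ge0$ fronts, with families $i_\alpha\in\{1,2\}$, strengths $\sigma_\alpha$ and positions $0\le x_1\le\dots\le x_N$, together with states near $U_b$ such that
$$b(W_0)=0,\qquad W_\alpha=T_{i_\alpha}(\sigma_\alpha,W_{\alpha-1}),\qquad W_N=U_b .$$
Positions may coincide and strengths may vanish. For a parameter $\nu\in(0,1]$, define a modified Glimm functional by
$$P(X)=3C_0\sum_{i_\alpha=1}|\sigma_\alpha|+\sum_{i_\alpha=2}|\sigma_\alpha|+8C_0^2\,Q+N\nu^2,\qquad Q=\sum_{\alpha<\beta,\ i_\alpha\ge i_\beta}|\sigma_\alpha\sigma_\beta|+\sum_\alpha(\sigma_\alpha^+)^2 .$$
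The term $N\nu^2$ will give compactness, and the squares in $Q$ will make rarefaction fronts small. Note that $P$ does not depend on the positions.

We only consider configurations with $P\le\delta$, where $\delta>0$ is a small constant independent of $\nu$. Their states are within $C\delta$ of $U_b$.

Put $x_0=0$ and $x_{N+1}=\infty$. On $(x_\alpha,x_{\alpha+1})$ define
$$W_X=W_\alpha,\qquad a_X=a_\alpha:=\exp\Big(K\Big[P(X)+\sum_{\beta>\alpha,\ i_\beta=1}\sigma_\beta^-+\sum_{\beta\le\alpha,\ i_\beta=2}\sigma_\beta^-\Big]\Big).\tag{12}$$
Then $\operatorname{TV}(W_X)\le C\delta\le\delta_0$ and $1\le a_X\le C$. The ratio $a_{\alpha-1}/a_\alpha$ equals $1$ at a rarefaction. At a shock it has the value required by Lemma 4.

Call $X$ *reduced* if the following hold.

* **(R1)** $\sigma_\alpha\ne0$ and $\sigma_\alpha\le\nu$ for all $\alpha$.
* **(R2)** If $x_\alpha=x_{\alpha+1}$ with $1\le\alpha<N$, then either $i_\alpha<i_{\alpha+1}$, or the two fronts are rarefactions of the same family.
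* **(R3)** If $x_1=0$, then $i_1=2$.

In a reduced configuration, the fronts at a point are 1-fronts followed by 2-fronts, and only 2-fronts occur at $x=0$. Those of one family form either a single shock or consecutive pieces of one rarefaction. So they are exactly the waves of the Riemann solution (W1) or (W3) for $W_X$ at that point.

**Lemma 5.** *If $X$ is not reduced, there is a configuration $X'$, using no new positions, such that $P(X')<P(X)$, and $W_{X'}=W_X$ and $a_{X'}\le a_X$ almost everywhere.*

*Proof.* Write $\Delta$ for the change from $X$ to $X'$. None of the following operations changes $W_X$ almost everywhere.

*(R1) fails.* If a front has strength zero, delete it; then $\Delta P=-\nu^2$. Otherwise, split a rarefaction of strength $\sigma>\nu$ into two halves at the same position. Then $\Delta Q=\sigma^2/4-\sigma^2/2$, so $\Delta P=\nu^2-2C_0^2\sigma^2<0$. In both cases the sums in (12) are unchanged.

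From now on assume (R1).

*(R2) fails.* Replace the offending pair, of strengths $\sigma',\sigma''$, by the two waves from (W1). Put $\mu=|\sigma'\sigma''|>0$. The old pair contributes $\mu$ to the first sum in $Q$, and the new pair contributes nothing. By (W2), the products with other fronts increase by at most $C\delta\mu$ in total.

In each family, at most one old strength is positive. So $\sum_i((\hat\sigma^{(i)})^+)^2$ is at most the old contribution to the second sum in $Q$. By (W2), that sum also increases by at most $C\delta\mu$. For small $\delta$ we get $\Delta Q\le-\mu/2$, and hence
$$\Delta P\le3C_0^2\mu-4C_0^2\mu\le-C_0\mu .$$

*(R3) fails.* Replace $W_0$ and the first front by the state and 2-wave that (W3) assigns to $W_1$. Put $\mu=|\sigma_1|>0$. The new strength has modulus at most $C_0\mu$, so
$$\Delta P\le-3C_0\mu+C_0\mu+C\delta\mu\le-C_0\mu .$$

In the last two cases, the sums in (12) increase by at most $C_0\mu$ in total. Hence $a_{X'}\le a_X$. ∎

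## 5. The stability estimate

We first record two standard properties of a solution $U\in\mathcal S$.

**Shift curves.** Let $t_0\ge0$ and $y_0\ge0$, with $y_0>0$ if $i=1$. For a short time there is a Lipschitz curve $y(t)$ with $y(t_0)=y_0$ such that, for a.e. $t$, the speed $\dot y(t)$ lies in the closed interval $I(t)$ with endpoints $\Lambda_i(U(t,y(t)\pm))$.

To see this, solve
$$\dot y_n=n\int_0^{1/n}\Lambda_i(U(t,y_n+z))\,dz,\qquad y_n(t_0)=y_0 .$$
The right side is uniformly bounded, and Lipschitz in $y_n$ for each $n$. A subsequence converges uniformly to a curve $y$, with $\dot y_n\rightharpoonup\dot y$ weakly-$*$. This curve is positive for a short time after $t_0$. The averaging intervals shrink to $y(t)$, so the existence of traces gives $\operatorname{dist}(\dot y_n(t),I(t))\to0$ a.e. Hence $\dot y(t)\in I(t)$ a.e.

**The entropy at every time.** Let $0\le\varphi\in C_c^1(0,\infty)$. By the entropy inequality, $t\mapsto\int\varphi\,\eta(U(t))\,dx$ agrees a.e. with a Lipschitz function plus a nonincreasing function. Therefore the essential weak-$*$ limit $\bar\eta(t)$ of $\eta(U(t'))$ as $t'\downarrow t$ exists for every $t\ge0$.

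By convexity, $\bar\eta(t)\ge\eta(U(t))$. Equality holds for a.e. $t$, and also for $t=0$ by the initial condition in the entropy inequality. The function $t\mapsto\int\varphi\,\bar\eta(t)\,dx$ is right-continuous and lower semicontinuous. By density this remains true for all $0\le\varphi\in L^1$. Put
$$\bar\eta(t|W)=\bar\eta(t)-\eta(W)-\nabla\eta(W)\cdot(U(t)-W)\ \ge\ \eta(U(t)|W).$$

For constant $W$ we have $\eta(U|W)_t+q(U;W)_x\le0$. Let $y,z$ be Lipschitz curves with $0\le y<z$ on an interval $(t_0,t_2)$, and let $t_0<t_1<t_2$. Then
$$\Big[\int_{y(t)}^{z(t)}\bar\eta(t|W)\,dx\Big]_{t_0}^{t_1}\le\int_{t_0}^{t_1}\Big(\Phi_{\dot y}\big(U(t,y+);W\big)-\Phi_{\dot z}\big(U(t,z-);W\big)\Big)dt.\tag{13}$$
Indeed, testing with cutoffs gives this between almost every pair of times in $(t_0,t_2)$, and right-continuity gives it for $t_0,t_1$.

**Proposition 6.** *There are $\varepsilon_1\in(0,\delta_0]$ and $C>0$ such that, if $w\in U_b+L^1$ and $\operatorname{TV}(w)\le\varepsilon_1$, then (2) holds with $V^0=w$ and $V(\tau)=S_\tau w$ for every $U\in\mathcal S$.*

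*Proof.* We can approximate $w$ in $L^1$ by step functions of no greater variation. By (S1) we may therefore assume that $w$ is a step function. Resolving it by (W1) and (W3) gives a configuration $X^0$ with $W_{X^0}=w$. If $\varepsilon_1$ is small, then $P(X^0)\le C\varepsilon_1+N\nu^2\le\delta$ for all sufficiently small $\nu$.

Fix $\tau,R>0$ and a parameter $\theta>0$. For $0\le t\le\tau$, put $r(t)=R+s(\tau-t)$ and
$$E(t,X)=\int_0^{r(t)}a_X\,\bar\eta(t|W_X)\,dx,\qquad H(t,X)=\|S_{\tau-t}W_X-S_\tau w\|_{L^1},\qquad J=E+\theta H .$$
By (1), $J(0,X^0)\le Ce_0^2$.

For a fixed list of families, $W_X$ and $a_X$ depend continuously in $L^1_{\rm loc}$ on the states, strengths and positions. So $H$ is continuous and $E$ is lower semicontinuous in $(t,X)$.

**Step 1.** *A reduced configuration can be advanced for a short time.*

Let $X$ be reduced and $t_0<\tau$. Define the nominal speed $\bar\lambda_\alpha$ to be the Rankine–Hugoniot speed for a shock, and $\lambda_{i_\alpha}(W_{\alpha-1})$ for a rarefaction. Starting at time $t_0$, move each shock with $x_\alpha<r(t_0)$ along a shift curve of its family. Move every other front at its nominal speed. Keep all states fixed, and call the result at time $t_0+h$ the configuration $X_h$.

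All 1-fronts move left and all 2-fronts move right. Consecutive pieces of a rarefaction have strictly increasing speeds. By (R2) and (R3), the positions are therefore positive and strictly ordered for small $h>0$. Since $|\bar\lambda_\alpha|\le s$, fronts with $x_\alpha\ge r(t_0)$ remain in $x\ge r(t)$. The others remain in $x<r(t)$ for a short time.

The fronts cut $0<x<r(t)$ into strips. Apply (13) on each strip with its state $W_\alpha$, multiply by $a_\alpha$, and add. There are four kinds of terms.

* At $x=0$, the term $a_0\,q(U(t,0+);W_0)$ is nonpositive by Lemma 2.
* At $x=r(t)$, the term is nonpositive because $\Phi_{-s}\ge0$ by (1).
* The rarefactions contribute at most $C\sum(\sigma_\alpha^+)^2\le C\nu$ by Lemma 3 and (R1).
* The shocks are estimated by Lemma 4.

We obtain
$$E(t_0+h,X_h)-E(t_0,X)\le-c\sum_\alpha|\sigma_\alpha|\int_{t_0}^{t_0+h}|\dot x_\alpha-\bar\lambda_\alpha|^2\,dt+C\nu h.\tag{14}$$

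The fronts of $X$ are the waves of the Riemann solutions for $W_X$. So $\mathcal R_hW_X$ is obtained by moving the shocks at their nominal speeds and opening each rarefaction front into a fan of width $O(\sigma_\alpha h)$. By the semigroup property, (S1) and (S2),
$$\begin{aligned}H(t_0+h,X_h)-H(t_0,X)&\le L\|W_{X_h}-S_hW_X\|_{L^1}\\&\le C\sum_\alpha|\sigma_\alpha|\int_{t_0}^{t_0+h}|\dot x_\alpha-\bar\lambda_\alpha|\,dt+C\nu h+o(h).\end{aligned}\tag{15}$$

Add $\theta$ times (15) to (14). Use $C\theta z-cz^2\le C^2\theta^2/(4c)$, $\theta\nu\le\theta^2+\nu$ and $\sum|\sigma_\alpha|\le\delta$. For all sufficiently small $h>0$ this gives
$$J(t_0+h,X_h)\le J(t_0,X)+C_1(\theta^2+\nu)h.\tag{16}$$
The allowed range of $h$ may depend on all the data. The constant $C_1$ depends only on $\gamma,B,U_b,\mathcal O$.

**Step 2.** *An extremal configuration reaches time $\tau$.*

Let $x^*$ bound the positions in $X^0$, and let $M'$ bound $s$, $|\Lambda_1|$ and $|\Lambda_2|$. Let $\mathcal A$ be the set of pairs $(t,X)$ with $0\le t\le\tau$ and
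$$P(X)\le\delta,\qquad x_N\le x^*+M't,\qquad J(t,X)\le J(0,X^0)+C_1(\theta^2+\nu)t .$$
This set contains $(0,X^0)$. Since $N\le\delta/\nu^2$, only finitely many lists of families occur. For each list, the conditions define a closed bounded subset of a Euclidean space, because $J$ is lower semicontinuous. So $\mathcal A$ is compact.

Choose $(t,X)\in\mathcal A$ with $t$ maximal and, among such pairs, with $P(X)$ minimal. Then $X$ is reduced. Otherwise Lemma 5 would give $X'$ with smaller $P$ and, since $\bar\eta(t|W)\ge0$, with $J(t,X')\le J(t,X)$.

If $t<\tau$, then $(t+h,X_h)\in\mathcal A$ for small $h>0$, by (16) and $P(X_h)=P(X)$. This contradicts maximality. Hence $t=\tau$.

**Step 3.** *Conclusion.*

For this configuration, (1) gives
$$c\,\|U(\tau)-W_X\|_{L^2(0,R)}^2+\theta\,\|W_X-S_\tau w\|_{L^1}\le J(\tau,X)\le Ce_0^2+C_1(\theta^2+\nu)\tau .$$
Both $W_X$ and $S_\tau w$ are bounded, so $\|W_X-S_\tau w\|_{L^2}^2\le C\|W_X-S_\tau w\|_{L^1}$. Use the triangle inequality and let $\nu\to0$:
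$$\|U(\tau)-S_\tau w\|_{L^2(0,R)}^2\le C(1+\theta^{-1})(e_0^2+\theta^2\tau).$$
Letting $\theta\downarrow e_0/\sqrt\tau$ proves (2), including when $e_0=0$. ∎

## 6. Proof of Theorem 1

Choose $\varepsilon$ so small that $2L\varepsilon\le\varepsilon_1$, and that all states within $2L\varepsilon$ of $U_b$ are near $U_b$ and have velocity of the sign of $u_b$.

**The boundary condition.** Let $w\in U_b+L^1$ with $\operatorname{TV}(w)\le2\varepsilon$, and put $V(t)=S_tw$. By (S3), $V$ is an entropy solution and
$$\|V(t)-U_b\|_{L^\infty}\le\operatorname{TV}(V(t))\le2L\varepsilon.\tag{17}$$

Fix $t$ and put $W=V(t,0+)$. Let $U$ be the centred 2-wave from $Z$ to $W$ given by (W3), restricted to $x>0$. Its initial datum is the constant $W$, and $U(h,x)=Z$ for $x<c_0h$, where $c_0>0$ is fixed. By Lemma 2, $U\in\mathcal S$.

Apply Proposition 6 to $U$ and the datum $V(t)$, with $\tau=h$ and $R=c_0h$. Since $V(t,x)\to W$ as $x\downarrow0$, we have $e_0^2=o(h)$. So the right side of (2) is $o(h)$. As $b(Z)=0$, the uniformly bounded functions
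$$f_h(t)=\frac1{c_0h}\int_0^{c_0h}b(V(t,x))^2\,dx$$
satisfy $f_h(t+h)\to0$ for every $t$. They also satisfy $f_h(t)\to b(V(t,0+))^2$. By dominated convergence, for every $T>0$,
$$\int_0^Tb(V(t,0+))^2\,dt=\lim_{h\downarrow0}\int_0^T\big(f_h(t)-f_h(t+h)\big)\,dt=0,$$
since the last integral is $O(h)$. Thus $b(V(t,0+))=0$ for a.e. $t$, and $V\in\mathcal S$ by Lemma 2.

**General data.** Let $V^0$ be as in the theorem. Let $w_n$ equal $V^0$ on $(0,n)$ and $U_b$ elsewhere. Then $\operatorname{TV}(w_n)\le2\varepsilon$, so each trajectory $S_tw_n$ belongs to $\mathcal S$.

For $m\ge n$, apply Proposition 6 with $U(t)=S_tw_m$ and $w=w_n$. It shows that $S_tw_m=S_tw_n$ on $0<x<n-st$. These solutions therefore define a single $V\in\mathcal S$ with datum $V^0$. It satisfies the boundary condition, and (17) bounds both $\|V(t)-U_b\|_{L^\infty}$ and $\operatorname{TV}(V(t))$ by $2L\varepsilon$.

Finally, Proposition 6 with $w=w_n$ and $n\ge R+s\tau$ gives (2). Taking $U^0=V^0$ in (2) gives uniqueness. ∎
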